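\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Decoding by Linear Programming:\\ A Proof with One Sign Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a vector $c$ with at most $S$ nonzero entries is observed
through a matrix $F$. When is $c$ the only solution of $Fd = Fc$ with
least $\ell_1$-norm? Cand\`es and Tao showed that the restricted
isometry condition $\delta_S + \theta_{S,S} + \theta_{S,2S} < 1$ is
enough, and deduced that linear programming corrects arbitrary sparse
errors in a real linear code.

We prove their theorem by testing a putative counterexample against a
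single, explicitly chosen vector of signs. The argument invokes each of
the two restricted isometry inequalities once. It involves no
iteration, no partition into blocks and no convex decomposition, and it
needs only $\delta_S + \theta_{S,S} < 1$, the condition that Cai and
Zhang showed to be sharp. The same sign vector gives their other sharp
condition, $\delta_{2S} < 1/\sqrt{2}$, in a few more lines.
\end{abstract}

\section{Introduction}

\subsection{Decoding and sparse recovery}

Let $A$ be an $m$ by $n$ matrix of rank $n < m$. A message $f \in \R^n$
is encoded as $Af$ and received as $y = Af + e$, where the error $e$
affects only a few coordinates but is otherwise arbitrary. Can we find
$f$ efficiently? In \cite{CT}, Cand\`es and Tao study the decoder
\[
(P_1') \qquad \min_{g \in \R^n} \|y - Ag\|_{\ell_1},
\]
which is a linear program. If $F$ is a matrix with $FA = 0$, then $Fy =
Fe$, so the question becomes one of recovering a sparse vector from its
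image under $F$. Writing $c$ for this vector, we want to know whether
\[
(P_1) \qquad \min_{d \in \R^m} \|d\|_{\ell_1}
\quad \text{subject to} \quad Fd = Fc
\]
returns $c$. The main theorem of \cite{CT} says that it does whenever
small sets of columns of $F$ are close enough to orthonormal.

\subsection{Earlier proofs}

The hypothesis of that theorem concerns sparse vectors only, whereas a
competitor $d$ in $(P_1)$ may have full support. Every proof has to
bridge this gap, and we know of three ways in which this has been done.

The original argument constructs a dual certificate. A first candidate
fails on a small exceptional set; correcting it creates another
exceptional set, and the certificate is the sum of an infinite series
of corrections.

The second approach, which comes from \cite{CRT} and is now the textbook
one \cite{Candes,FR}, works with the null vector $h = c - d$. One sorts
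its entries, cuts them into blocks of equal size, bounds the
$\ell_2$-norm of each block by the $\ell_1$-norm of the preceding one,
and adds up the interactions between the leading part and all later
blocks. Refinements of the comparison between blocks lead to better
constants \cite{CWX}.

The third approach reaches the sharp condition of Cai and Zhang
\cite{CZ1}. In the form given by Cai and Zhang \cite{CZ2} and by Xu and
Xu \cite{XX}, it writes the tail of $h$ as a convex combination of
sparse vectors, which are constructed by induction on the size of the
support. The note \cite{XX} is the closest to ours.

\subsection{Innovations}

In the last two approaches, the tail of $h$ is broken into sparse
pieces, and every piece is then paired with the same vector $w$, the
image under $F$ of the leading part of $h$. Our observation is that if
one looks at $w$ first, there is no need to break up the tail. Among
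the columns of $F$ indexed by the tail, take the $S$ that are most
correlated with $w$. Suitably signed, these $S$ columns correlate with
$w$ at least as strongly as the whole normalized tail does, and the
hypothesis applies to them directly.

The sufficient conditions below are not new, and the inequality behind
this observation is classical. What we offer is the resulting proof,
which we have not found in the literature. Section \ref{sec:connections}
compares it with its predecessors and says what is taken from each.

\subsection{Restricted isometries}

From now on, $F$ is a real $p$ by $m$ matrix with columns $v_1, \ldots,
v_m$, and $S$ is an integer with $1 \le S \le m/2$. We write $\|\cdot\|$
for the Euclidean norm. For $T \subset \{1,\ldots,m\}$, the vector $x_T$
agrees with $x$ on $T$ and vanishes on the complement $T^c$. A vector is
\emph{$S$-sparse} if it has at most $S$ nonzero entries. When we select
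the $S$ largest of a list of numbers, ties are broken arbitrarily.

\begin{definition}[\cite{CT}]
The constants $\delta_S$ and, for $S + S' \le m$, $\theta_{S,S'}$ are
the least nonnegative numbers for which
\begin{gather}
(1-\delta_S)\|x\|^2 \le \|Fx\|^2 \le (1+\delta_S)\|x\|^2,
\label{eq:delta}\\
|\ip{Fx}{Fx'}| \le \theta_{S,S'} \, \|x\| \, \|x'\|
\label{eq:theta}
\end{gather}
whenever $x$ is $S$-sparse, $x'$ is $S'$-sparse, and their supports are
disjoint.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:cond}
\delta_S + \theta_{S,S} < 1.
\end{equation}
Then every $S$-sparse vector $c \in \R^m$ is the unique minimizer of
$(P_1)$.
\end{theorem}

Since $\theta_{S,2S} \ge 0$, this contains \cite[Theorem 1.4]{CT}, which
has the same conclusion under the hypothesis $\delta_S + \theta_{S,S} +
\theta_{S,2S} < 1$. (That paper abbreviates $\theta_{S,S}$ to
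$\theta_S$; we follow the numbering of its arXiv version.) The version
with \eqref{eq:cond} is due to Cai and Zhang \cite{CZ1}. The decoding
statement \cite[Theorem 1.5]{CT} holds under \eqref{eq:cond} as well.

\begin{theorem}\label{thm:decode}
Let $A$ have full column rank, and let $F$ obey $FA = 0$ and
\eqref{eq:cond}. If $y = Af + e$ with $e$ an $S$-sparse vector, then $f$
is the unique minimizer of $(P_1')$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:proof} contains the complete proofs of both theorems
and uses no outside result beyond the Cauchy--Schwarz inequality.
Section \ref{sec:further}, which is not needed for them, derives the
condition $\delta_{2S} < 1/\sqrt2$ and the dual certificate of \cite{CT}
from the same lemma. Section \ref{sec:discussion} discusses related
work and sharpness.

\section{Proof of Main Results}\label{sec:proof}

We show that a failure of $(P_1)$ produces two $S$-sparse vectors $x$
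and $z$, with disjoint supports and equal norms, such that $\|Fx\|^2 \le
\ip{Fx}{Fz}$. This is incompatible with \eqref{eq:cond}.

\subsection{The sign vector}

\begin{lemma}\label{lem:sign}
Let $Fh = 0$, and let $T$ be a set of $S$ indices such that
\[
|h_j| \le 1 \ \text{ for all } j \notin T,
\qquad \sum_{j \notin T} |h_j| \le S.
\]
Then there is a vector $z$, equal to $\pm 1$ at $S$ indices outside $T$
and to zero elsewhere, for which $\|Fh_T\|^2 \le \ip{Fh_T}{Fz}$.
\end{lemma}

\begin{proof}
Put $w = Fh_T$ and $a_j = |\ip{w}{v_j}|$. Let $E$ index the $S$ largest
$a_j$ with $j \notin T$, and let $t$ be the smallest of these $S$
numbers. For $j \in E$ choose $z_j = \pm 1$ with $z_j \ip{w}{v_j} =
a_j$, and set $z_j = 0$ otherwise. Since $w = -\sum_{j \notin T} h_j
v_j$,
\begin{equation}\label{eq:key}
\begin{split}
\|w\|^2 \le \sum_{j \notin T} a_j |h_j|
&= \sum_{j \notin T} (a_j - t)|h_j| + t \sum_{j \notin T} |h_j| \\
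&\le \sum_{j \in E} (a_j - t) + tS
= \sum_{j \in E} a_j = \ip{w}{Fz}.
\end{split}
\end{equation}
The second inequality holds because $a_j - t$ is nonnegative on $E$ and
nonpositive on the rest of $T^c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Suppose that some $d \ne c$ has $Fd = Fc$ and $\|d\|_{\ell_1} \le
\|c\|_{\ell_1}$. The nonzero null vector $h = c - d$ then carries at
least half of its $\ell_1$-norm on the support $T_0$ of $c$:
\[
\|h_{T_0^c}\|_{\ell_1} = \|d\|_{\ell_1} - \|d_{T_0}\|_{\ell_1}
\le \|c\|_{\ell_1} - \|d_{T_0}\|_{\ell_1} \le \|h_{T_0}\|_{\ell_1}.
\]
The same is therefore true of the set $T$ indexing the $S$ largest
$|h_j|$. Rescale $h$ so that $\|h_T\|^2 = S$. Then $|h_j| \le 1$ outside
$T$, and $\|h_{T^c}\|_{\ell_1} \le \|h_T\|_{\ell_1} \le S$ by
Cauchy--Schwarz. With $z$ as in Lemma \ref{lem:sign}, the inequalities
\eqref{eq:delta} and \eqref{eq:theta} give
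\[
(1-\delta_S)\, S \le \|Fh_T\|^2 \le \ip{Fh_T}{Fz} \le \theta_{S,S}\, S,
\]
which contradicts \eqref{eq:cond}. \qed

\subsection{Proof of Theorem \ref{thm:decode}}

If $g \ne f$, then $d = y - Ag = e + A(f-g)$ obeys $d \ne e$ and $Fd =
Fe$. By Theorem \ref{thm:main}, $\|y - Ag\|_{\ell_1} > \|e\|_{\ell_1} =
\|y - Af\|_{\ell_1}$. \qed

\section{Further Consequences}\label{sec:further}

\subsection{A condition on $\delta_{2S}$ alone}

The pair $h_T, z$ was found without any assumption on $F$, so we may
confront it with other hypotheses. Here is the sharp result of
\cite{CZ2} for $\delta_{2S}$.

\begin{corollary}\label{cor:2S}
If $\delta_{2S} < 1/\sqrt2$, then every $S$-sparse vector $c$ is the
unique minimizer of $(P_1)$.
\end{corollary}

\begin{proof}
If not, Section \ref{sec:mainproof} supplies orthonormal vectors $x =
h_T/\sqrt S$ and $x' = z/\sqrt S$, supported in a common set $U$ of size
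$2S$, such that
\[
0 \le \alpha := \|Fx\|^2 \le \ip{Fx}{Fx'} =: \beta.
\]
Regard $x$ and $x'$ as elements of $\R^U$, and let $M$ be the principal
submatrix of $F^*F - I$ indexed by $U$. It is symmetric, so its operator
norm is at most $\delta_{2S}$ by \eqref{eq:delta}. Since $\ip{Mx}{x} =
\alpha - 1$ and $\ip{Mx}{x'} = \beta$, Bessel's inequality yields
\[
\delta_{2S}^2 \ge \|Mx\|^2 \ge (1-\alpha)^2 + \beta^2
\ge (1-\alpha)^2 + \alpha^2 \ge \tfrac12,
\]
a contradiction.
\end{proof}

\subsection{The dual certificate}

The certificate built in \cite{CT} has uses beyond exact recovery, and
it is not lost by arguing as we did.

\begin{corollary}\label{cor:dual}
Assume \eqref{eq:cond} and put $\kappa = \theta_{S,S}/(1-\delta_S)$. For
every $c$ supported in a set $T_0$ of size at most $S$, there is a
vector $u \in \R^p$ with
\[
\ip{u}{v_j} = c_j \quad (j \in T_0), \qquad
|\ip{u}{v_j}| \le \frac{\kappa}{\sqrt S}\, \|c\| \quad (j \notin T_0).
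\]
\end{corollary}

\begin{proof}
Take a nonzero $h \in \ker F$, let $T$ index the $S$ largest $|h_j|$,
and set
\[
\mu = \max\bigl(\|h_{T^c}\|_{\ell_\infty},\ \|h_{T^c}\|_{\ell_1}/S\bigr).
\]
We have $\mu > 0$, since $\delta_S < 1$ excludes nonzero $S$-sparse null
vectors. Lemma \ref{lem:sign} applied to $h/\mu$, together with
\eqref{eq:delta} and \eqref{eq:theta}, gives $\|h_T\| \le \kappa \sqrt
S\, \mu$. As $\kappa < 1$ and $\sqrt S\, \|h_{T^c}\|_{\ell_\infty} \le
\|h_T\|$, it follows that $\|h_{T^c}\|_{\ell_\infty} < \mu$. Hence $\mu =
\|h_{T^c}\|_{\ell_1}/S$, and by the choice of $T$,
\[
\|h_{T_0}\| \le \|h_T\| \le \frac{\kappa}{\sqrt S}\|h_{T^c}\|_{\ell_1}
\le \frac{\kappa}{\sqrt S}\|h_{T_0^c}\|_{\ell_1}.
\]
The rest is standard duality. By the last display, $h_{T_0^c} \mapsto
-\ip{c}{h}$ is a well-defined linear functional of norm at most
$\kappa\|c\|/\sqrt S$ on the subspace $\{h_{T_0^c} : h \in \ker F\}$ of
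$\ell_1(T_0^c)$. By the Hahn--Banach theorem, it is represented by a
vector $b$ supported in $T_0^c$ with $\|b\|_{\ell_\infty} \le
\kappa\|c\|/\sqrt S$. Then $c + b$ is orthogonal to $\ker F$, and so
equals $F^*u$ for some $u$.
\end{proof}

In \cite[Lemma 2.2]{CT}, the same conclusion is reached under the
stronger assumption $\delta_S + \theta_{S,2S} < 1$, with $\theta_{S,S}/(1
- \delta_S - \theta_{S,2S})$ in place of $\kappa$. Thus the term
$\theta_{S,2S}$, which comes from summing the series of corrections, can
be dropped there too.

\section{Discussion}\label{sec:discussion}

\subsection{Connections with other works}\label{sec:connections}

The passage from $d$ to a null vector concentrated on $S$ coordinates is
the familiar null space argument; see \cite{DH} and \cite[Chapter
4]{FR}. Pairing $Fh_T$ with the image of the tail, and closing with
\eqref{eq:delta} and \eqref{eq:theta}, is also how \cite{XX} and
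\cite[Theorem 6.9]{FR} proceed. Our proof differs from these in its
treatment of the tail, which is where their work lies.

The shortest block proof that we know is that of \cite[Theorem 6.9]{FR}.
Written in terms of $\theta_{S,S}$, it gives recovery when $\delta_S +
2\theta_{S,S} < 1$, which already covers the theorem of \cite{CT} because
$\theta_{S,S} \le \theta_{S,2S}$. It needs an ordered partition of the
entire tail, an $\ell_2$--$\ell_1$ comparison between consecutive blocks,
an application of \eqref{eq:theta} to every block, and a summation.
Lemma \ref{lem:sign} replaces all of this by one sparse vector, and the
factor $2$ disappears.

The proof in \cite{XX} also avoids the factor $2$, but it rests on the
inductive convex decomposition theorem of \cite{CZ2,XX}. Inequality
\eqref{eq:key} is the dual counterpart of that theorem: it evaluates the
support function of the polytope $\{\|x\|_{\ell_\infty} \le 1,\
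\|x\|_{\ell_1} \le S\}$ instead of representing the points of the
polytope. Only one linear functional matters for recovery, and its
maximizer can be written down, so neither a decomposition nor a theorem
on extreme points is required.

Subtracting the threshold $t$ in \eqref{eq:key} is the classical proof
of the Neyman--Pearson lemma and of the bathtub principle \cite[Theorem
1.14]{LL}. The set $E$ is a relative of the exceptional set of large
correlations in \cite[Lemma 2.1]{CT}; there it is an obstacle to be
removed by iteration, while here it supplies the test vector. Finally,
the trade-off between $\alpha$ and $\beta$ in Corollary \ref{cor:2S} is
used, in combination with blocks, in the proof of the condition
$\delta_{2S} < 4/\sqrt{41}$ \cite{AS}, \cite[Theorem 6.12]{FR}.

\subsection{Improvements}

The constants leave no room for improvement. For every $S \le m/2$, Cai
and Zhang \cite{CZ1} exhibit a matrix with $\delta_S + \theta_{S,S} = 1$
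that maps two distinct $S$-sparse vectors to the same point. The
constant $1/\sqrt2$ in Corollary \ref{cor:2S} likewise cannot be replaced
by a larger one independent of $S$; see \cite{CZ2}. Verifying the
hypothesis for a particular matrix is a separate problem. Any such
verification of the condition of \cite{CT}, including the one given
there for Gaussian matrices, applies to Theorem \ref{thm:main} unchanged.

\end{document}
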